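\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\an}{\mathrm{an}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Hypersurface sections with defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
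A hypersurface section of an $m$-dimensional quasi-projective variety $X$ has \textit{defect} if its compactly supported cohomology in some degree $\geq m$ is not the one predicted by the Lefschetz hyperplane theorem. For arbitrary $X$ in positive characteristic and arbitrary constructible coefficients, we prove that a section of degree $d$ with defect has Tjurina number at least $c\,d^{\lceil m/2\rceil}$. Over a fixed finite field, we prove that the proportion of sections with defect is at most $\exp(-c\,d^{\lceil m/2\rceil})$, and that this power of $d$ is optimal. This extends the Bertini irreducibility theorem of Charles and Poonen from the top cohomology group to the whole Lefschetz range. For $X=\PP^n$, it confirms two conjectures of Lindner in \'etale cohomology.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $K$ of characteristic $p>0$, a prime $\ell\neq p$, and a finite extension $\Lambda$ of $\mathbb F_\ell$ or $\mathbb Q_\ell$. Let $X\subseteq\PP^n_K$ be a locally closed subscheme of dimension $m\geq1$ and let $\cF$ be a constructible $\Lambda$-sheaf on $X$. A form $f$ of degree $d\geq1$ cuts out a section $X_f:=X\cap\{f=0\}$, which comes with Gysin maps
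$$\gamma^i_f: H^i_c(X_f,\cF)\to H^{i+2}_c(X,\cF)(1).$$
We say that $X_f$ has \textit{defect} if $\gamma^i_f$ fails to be bijective for some $i\geq m$. Three special cases explain the definition:
\begin{itemize}
\item If $X$ and $X_f$ are smooth of pure dimensions $m$ and $m-1$ and $\cF$ is lisse, then the $\gamma^i_f$ with $i\geq m$ are dual to the restriction maps $H^j(X,\cF^\vee)\to H^j(X_f,\cF^\vee)$ with $j\leq m-2$.
\item If $X=\PP^n$ and $\cF=\mathbb Q_\ell$, then a section without defect has $h^i(X_f)=h^i(\PP^n)$ for $n\leq i\leq 2n-2$. This is the condition studied by Lindner \cite{Lindner}.
\item If $X$ is irreducible, $m\geq2$ and $\cF=\mathbb Q_\ell$, then a section without defect is irreducible.
\end{itemize}

By theorems of Deligne \cite[Appendix]{Katz-Affine} and Skorobogatov \cite{Skorobogatov}, a general section has no defect. One expects much more, namely that only very singular sections have defect. For example, a complex nodal threefold in $\PP^4$ with defect has at least $(d-1)^2$ nodes \cite{Cheltsov}. Kloosterman \cite{Kloosterman} derived the bound $(d-1)^{n/2}$ for nodal hypersurfaces in $\PP^n_{\mathbb C}$, $n$ even, from the Eisenbud--Green--Harris conjecture, for which a proof in characteristic zero has been announced \cite{OpenAI}. Lindner \cite{Lindner} gave a lower bound for the Tjurina number that is linear in $d$. It covers all singularities in characteristic zero, and $A_k$ points and ordinary multiple points in odd characteristic. He conjectured that defect forces many singularities in positive characteristic without such restrictions.

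For a general pair $(X,\cF)$, the singular points of a section are replaced by the points of $\{f=0\}$ where the differential of $f$ lies in Beilinson's singular support of $\cF$. These form a scheme, whose length we denote by $\tau_\cF(f)\in\mathbb N\cup\{\infty\}$, see Subsection~\ref{SS:tjurina}. For the constant sheaf on $\PP^n$ it is the global Tjurina number. Our first result is proved in Section~\ref{S:defect}:

\begin{theorem}\label{T:Tjurina}
There is a constant $c>0$, depending only on $X\subseteq\PP^n$ and $\cF$, with the following property. If $f$ has degree $d$ and $\gamma^i_f$ is not bijective for some $i\geq m$, then
$$\tau_\cF(f)\geq c\,d^{\lceil i/2\rceil}.$$
\end{theorem}

For even $n$, a general hypersurface through a linear space of dimension $n/2$ in $\PP^n$ has defect and exactly $(d-1)^{n/2}$ nodes, so the exponent cannot be raised in general.

Over a finite field, the theorem on general sections is of limited use, because the open set it provides may miss a positive proportion of all forms. Already the smooth hypersurfaces have density less than $1$, by Poonen's Bertini theorem \cite{Poonen}. Raskin and Smith \cite{RaskinSmith} bound the dimension of the locus where a Gysin map is not bijective, but such a bound does not control rational points when $q$ is fixed and $d$ grows. Charles and Poonen \cite{CharlesPoonen} proved that irreducibility is preserved with density $1$. This concerns the top degree $i=2m-2$. For all degrees at once and $X=\PP^n$, Lindner \cite{Lindner} obtained the lower bound $1/\zeta_{\PP^n}(n+3)$ for the density of hypersurfaces without defect when $q$ is odd, and predicted that the density equals $1$. Our main result shows that this holds for every variety and every sheaf:

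\begin{theorem}\label{T:Density}
Suppose that $K=\overline{\mathbb F}_q$. There is a constant $c>0$ such that for $m\leq i\leq 2m$ and all large $d$,
$$\frac{\#\{f\in\Fq[x_0,\dots,x_n]_d\mid\gamma^i_f\text{ is not bijective}\}}{\#\Fq[x_0,\dots,x_n]_d}\leq\exp\bigl(-c\,d^{\lceil i/2\rceil}\bigr).$$
In particular, the sections of $X$ without defect have density $1$.
\end{theorem}

For $i>2m$, both sides of $\gamma^i_f$ vanish. The power of $d$ is optimal for every even $i\leq 2m-2$, see Proposition~\ref{P:Sharp}. In Section~\ref{S:density} we prove the theorem and deduce:

\begin{corollary}\label{C:Main}
Let $f\in\Fq[x_0,\dots,x_n]_d$ be uniformly random, with $d$ large. In the following, $c$ and $c'$ are positive constants independent of $d$.
\begin{enumerate}
\item For $n\geq2$, the probability that $\{f=0\}\subseteq\PP^n$ has defect in $\mathbb Q_\ell$-cohomology lies between $\exp(-c'd^{\lceil n/2\rceil})$ and $\exp(-c\,d^{\lceil n/2\rceil})$. Factorial hypersurfaces in $\PP^4$ have density $1$.
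\item If $X$ is irreducible and $m\geq2$, then $X_f$ is irreducible with probability at least $1-\exp(-c\,d^{m-1})$.
\item If $X$ is defined over $\Fq$, then with probability at least $1-\exp(-c\,d^{\lceil m/2\rceil})$,
$$\bigl|\#X_f(\mathbb F_{q^r})-q^{-r}\#X(\mathbb F_{q^r})\bigr|\leq c'd^{n+1}q^{r(m-1)/2}\quad\text{for all }r\geq1.$$
\end{enumerate}
\end{corollary}

The constants are not explicit and may depend on $\ell$. We do not treat rigid cohomology.

The proofs rest on two results. The first, Theorem~\ref{T:Stable}, says that the cohomology of $X_f$ is unchanged when $f$ is perturbed within a fixed power of its Tjurina ideal. For constant coefficients, statements of this kind go back to Tougeron \cite{Tougeron} and are proved by a change of coordinates. This method does not apply to wildly ramified sheaves, whose vanishing cycles are very sensitive to the test function; see Zhou \cite{Zhou}, who proves a stability theorem on surfaces. We use Fourier analysis on Berkovich spaces instead. The second result, Theorem~\ref{T:Sieve}, says that the Tjurina ideal of a random form almost always contains many forms of small degree. It combines Poonen's decoupling of derivatives with a sieve over Rees valuations. Neither result assumes that the singularities are isolated.

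\section{Stationary phase}\label{S:phase}

\subsection{The Tjurina scheme of a sheaf}\label{SS:tjurina}

Put $S:=K[x_0,\dots,x_n]$ and extend $\cF$ by zero to $\PP^n$. If $\Lambda$ is finite, set $\overline\cF:=\cF$. Otherwise, fix a model of $\cF$ over the ring of integers of $\Lambda$ and let $\overline\cF$ be its derived reduction modulo the maximal ideal.

\begin{fact}[Singular support, {\cite[Theorem~1.3, Lemma~2.1]{Beilinson}}]\label{F:SS}
There is a closed conical subset $C\subseteq T^*\PP^n$ of pure dimension $n$ with the following property. Let $\PP^n\xleftarrow{a}Q\xrightarrow{\pi}V$ be morphisms of smooth varieties, with $a$ smooth. Suppose that at no point of $Q$ does the pullback of a nonzero covector on $V$ equal the pullback of a covector in $C$. Then $\pi$ is universally locally acyclic relative to $a^*\overline\cF$.
\end{fact}

The singular support of $\overline\cF$ is such a set, and so is any larger closed conical subset of pure dimension $n$. We fix one of these, with its reduced structure. All results hold for any choice, with constants depending on it.

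By a \textit{chart} we mean one of the $n+1$ standard open sets $\A^n\subseteq\PP^n$. In a chart, we identify forms with their dehomogenizations, and we write $I\subseteq K[x,\xi]$ for the ideal of $C$ in $T^*\A^n=\A^{2n}$. For $f\in S_d$, the \textit{Tjurina ideal} is
$$\fa_f:=(f)+\bigl(\zeta(x,\nabla f)\mid\zeta\in I\bigr).$$
Since $C$ is conical and $\nabla(uf)\equiv u\nabla f$ modulo $f$, these ideals glue to an ideal sheaf on $\PP^n$. It defines the \textit{Tjurina scheme} $Z_f$, and $\tau_\cF(f)$ is the length of $Z_f$. The goal of this section is:

\begin{theorem}\label{T:Stable}
There is an integer $N\geq2$ with the following property. Let $d\geq1$ and $f,g\in S_d$, where $g$ is a section of $\fa_f^N(d)$. Let $\pi$ be the projection of $\{f+tg=0\}\subseteq\PP^n\times\A^1$ to the $t$-line. Then the specialization map from the stalk of $R\pi_*\cF$ at $t=0$ to its geometric generic stalk is an isomorphism.
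\end{theorem}

Here and below, pullbacks of $\cF$ are again denoted by $\cF$. By Nakayama's lemma, it suffices to prove the theorem for $\overline\cF$. So for the rest of this section, $\Lambda$ is finite and $\cF$ is a bounded constructible complex. After enlarging $\Lambda$, we fix a nontrivial character $\mathbb F_p\to\Lambda^\times$. For a function $u$, let $\cL(u)$ be the associated Artin--Schreier sheaf.

\subsection{Analytic tools}

Throughout, $L$ denotes a complete, algebraically closed, nontrivially valued non-archimedean field which contains $K$ as a trivially valued subfield. Its valuation ring is $L^\circ$, and vectors carry the maximum norm. A \textit{point} of an analytic space may have values in any extension field of the same kind. When we fix a point, we enlarge $L$ accordingly.

Let $Y$ be a separated $L$-scheme of finite type, $\Omega$ a locally closed subset of the Berkovich space $Y^\an$, and $\cG$ a bounded complex of \'etale $\Lambda$-sheaves on $Y^\an$. Write $\cG_\Omega$ for the restriction of $\cG$ to $\Omega$, extended by zero, and put
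$$\int_\Omega\cG:=R\Gamma_c(Y^\an,\cG_\Omega).$$

\begin{fact}[Berkovich, {\cite[\S\S4--7]{Berkovich}}]\label{F:Berkovich}\quad
\begin{enumerate}
\item If $\Omega'$ is open in $\Omega$, there is a distinguished triangle $\int_{\Omega'}\cG\to\int_\Omega\cG\to\int_{\Omega\setminus\Omega'}\cG$.
\item For a morphism $\pi:Y\to Y'$, one has $\int_\Omega\cG=R\Gamma_c(Y'^{\,\an},R\pi_!\cG_\Omega)$. The stalks of $R\pi_!\cG_\Omega$ are the integrals of $\cG$ over the fibers of $\Omega$.
\item The functor $R\pi_!$ satisfies the base change, projection and K\"unneth formulas. For constructible complexes it commutes with analytification.
\item If $D$ is an open or a closed polydisc, then $\int_D\Lambda$ is isomorphic to a shift of $\Lambda$.
\end{enumerate}
\end{fact}

By (2), an integral vanishes as soon as it vanishes on every fiber of some morphism. This will allow us to compute as with $p$-adic oscillatory integrals, compare Heifetz \cite{Heifetz}. A Fourier transform for \'etale sheaves on analytic spaces was studied by Ramero \cite{Ramero}. We only need the following rules.

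\begin{lemma}\label{L:Rules}
Let $\Omega\subseteq(\A^r)^\an$ be locally closed.
\begin{enumerate}
\item On any analytic space, $\cL(u)$ is trivial on the open set $\{|u|<1\}$.
\item Let $D$ be an open or closed polydisc around $0$ in a coordinate subspace. If $\Omega$ is stable under translation by $D$ and $\int_{x+D}\cG=0$ for every point $x$ of $\Omega$, then $\int_\Omega\cG=0$.
\item Let $u=a_0+a_1t_1+\dots+a_rt_r$ with $a_i\in L$, and let $j\geq1$ be such that $a_j\neq0$. If $\Omega$ is stable under translations of $t_j$ of size $\leq|a_j|^{-1}$, then $\int_\Omega\cL(u)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The series $z=-\sum_{j\geq0}u^{p^j}$ converges there and solves $z^p-z=u$.

(2) Let $\sigma$ be the addition map. Projecting to the first factor shows that $\int_{\Omega\times D}\sigma^*\cG=0$. The automorphism $(x,y)\mapsto(x+y,y)$ preserves $\Omega\times D$ and identifies this integral with $\int_\Omega\cG\otimes\int_D\Lambda$.

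(3) By (2), it suffices to show that $\int_D\cL(t)=0$ for the closed unit disc $D$. The preimage of $D$ under $z\mapsto z^p-z$ is $D$. Hence $\int_D\Lambda\cong\bigoplus_{a\in\mathbb F_p}\int_D\cL(at)$. The left side is one-dimensional, and so is the summand with $a=0$.
\end{proof}

\subsection{The family of cubics}

Following Beilinson \cite{Beilinson}, we probe $\cF$ by hypersurfaces of a fixed degree. Let $V$ be the affine space of cubic forms, let $Q:=\{(x,h)\in\PP^n\times V\mid h(x)=0\}$, and let $\cR$ be the derived direct image of $\cF$ under $Q\to V$. For $x,\xi\in(L^\circ)^n$ in a chart, put
$$|I(x,\xi)|:=\max_{\zeta\in I}|\zeta(x,\xi)|\leq1.$$
As $K$ is trivially valued, the maximum is attained on any set of generators of $I$.

\begin{lemma}\label{L:Krasner}
There is an integer $A\geq1$, independent of $L$, with the following property. Let $x,\xi\in(L^\circ)^n$ with $|I(x,\xi)|>0$. Then there is a cubic $h\in V(L^\circ)$ with $h(x)=0$ and $\nabla h(x)=\xi$ such that the cohomology sheaves of $\cR$ are constant on every closed polydisc around $h$ of radius less than $|I(x,\xi)|^A$.
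\end{lemma}
\begin{proof}
The set $V^\circ:=\{h\in V\mid Z_h=\emptyset\}$ is open, since $\PP^n$ is proper. The map $Q\to\PP^n$ is a vector bundle, and the conormal line of $Q$ at $(x,h)$ is spanned by $(\nabla h(x),\mathrm{ev}_x)$, where $\mathrm{ev}_x$ is evaluation at $x$. So Fact~\ref{F:SS} applies over $V^\circ$. As $Q\to V$ is proper, the cohomology sheaves of $\cR$ are locally constant on $V^\circ$. Choose a finite \'etale cover of $V^\circ$ on which they become constant.

Let $(x_0,\xi_0)$ be a $K$-point of $T^*\A^n\setminus C$. Cubics can have arbitrary $1$-jets at two distinct points. So among the cubics with $1$-jet $(0,\xi_0)$ at $x_0$, those with a prescribed $1$-jet at another point have codimension $n+1$. Since $\dim C=n$, a general cubic $h_0$ with $1$-jet $(0,\xi_0)$ at $x_0$ lies in $V^\circ$.

Near $h_0$, our cover is generated by any function which separates the points above $h_0$. After clearing denominators, we obtain a monic polynomial $\Phi\in K[V][z]$ and a multiple $\Delta\in K[V]$ of its discriminant such that $h_0\in\{\Delta\neq0\}\subseteq V^\circ$ and the cover is given by $\Phi=0$ over $\{\Delta\neq0\}$.

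Let $h\in V(L^\circ)$, and let $D$ be a closed polydisc around $h$ of radius $\rho<|\Delta(h)|^2$. Then $\Delta$ has no zero on $D$. A root $z_0\in L^\circ$ of $\Phi(h,z)$ satisfies $|\partial_z\Phi(h,z_0)|\geq|\Delta(h)|$. Hence on all of $D$,
$$|\Phi(\,\cdot\,,z_0)|\leq\rho<|\Delta(h)|^2\leq|\partial_z\Phi(\,\cdot\,,z_0)|^2.$$
Newton's method gives a root of $\Phi$ in $\cO(D)$. Thus the cover has a section over $D$, and the cohomology sheaves of $\cR$ are constant on $D$.

Now write $h_0(y)=\xi_0\cdot(y-x_0)+w(y-x_0)$, where $w$ has only quadratic and cubic terms. Set
$$h_{x,\xi}(y):=\xi\cdot(y-x)+w(y-x)\quad\text{and}\quad\delta(x,\xi):=\Delta(h_{x,\xi})^2\in K[x,\xi].$$
Then $\delta(x_0,\xi_0)\neq0$. As $(x_0,\xi_0)$ varies, the polynomials $\delta$ have no common zero outside $C$, so the ideal they generate contains a power $I^A$. Therefore, for any $x,\xi\in(L^\circ)^n$, one of them satisfies $|\delta(x,\xi)|\geq|I(x,\xi)|^A$. The corresponding cubic $h_{x,\xi}$ has the required properties. Finally, take the largest $A$ over all charts.
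\end{proof}

\subsection{Local computations}

Set $N:=2A$. The next proposition is the principle of non-stationary phase for $\cF$. Its hypothesis does not involve the degree of the phase function.

\begin{proposition}\label{P:Phase}
In a chart, let $\varphi$ be a polynomial with coefficients in $L^\circ$. Let $x\in(L^\circ)^n$ and $\lambda\in L$ satisfy $|\lambda|\cdot|I(x,\nabla\varphi(x))|^N>1$, and put $\rho:=|\lambda|^{-1/2}$. Then
$$\int_{|y-x|<\rho}\cF\otimes\cL(\lambda\varphi)=0.$$
\end{proposition}
\begin{proof}
Let $h$ be the cubic given by Lemma~\ref{L:Krasner} for $\xi=\nabla\varphi(x)$. By hypothesis, $\rho<|I(x,\xi)|^A\leq1$. For $(s,\eta)\in\A^1\times\A^n$, let $h_{s,\eta}\in V$ be the homogenization of
$$h(y)+\eta\cdot(y-x)-s.$$
Consider
$$E:=\{(s,\eta)\mid|s|\leq\rho,\ |\eta|\leq\rho\},\qquad\Omega:=\{(y,s,\eta)\in(\PP^n)^\an\times E\mid h_{s,\eta}(y)=0\}.$$
We compute the integral of $\cG:=\cF\otimes\cL(\lambda s)$ over $\Omega$ in two ways.

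First project to $E$. The pullback of $\cR$ to $E$ has constant cohomology sheaves by the choice of $h$. Since $|\lambda|^{-1}=\rho^2\leq\rho$, Lemma~\ref{L:Rules}~(3) gives $\int_E\cL(\lambda s)=0$. Hence
$$\int_\Omega\cG=\int_E\cR\otimes\cL(\lambda s)=0.$$

Now project to $\PP^n$. On each fiber, $\cF$ is constant. If $y$ lies at infinity, the fiber over $y$ is empty or equal to $E$, so the integral over it vanishes. If $y\in\A^n$, the fiber is
$$\{\eta\mid|\eta|\leq\rho,\ |h(y)+\eta\cdot(y-x)|\leq\rho\},$$
and on it $\lambda s=\lambda h(y)+\lambda\,\eta\cdot(y-x)$. Suppose that $|y_j-x_j|\geq\rho$ for some $j$. Then the fiber is stable under translations of $\eta_j$ of size at most
$$|\lambda(y_j-x_j)|^{-1}=\rho^2/|y_j-x_j|\leq\rho,$$
and the integral over it vanishes by Lemma~\ref{L:Rules}~(3).

Consequently $\int_{\Omega'}\cG=0$, where $\Omega'$ is the open part of $\Omega$ on which $|y-x|<\rho$. There the condition $|s|\leq\rho$ follows from the others, so
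$$\Omega'\cong\{|y-x|<\rho\}\times\{|\eta|\leq\rho\}.$$
The polynomials $h$ and $\varphi-\varphi(x)$ have integral coefficients and the same $1$-jet at $x$. Therefore, on $\Omega'$,
$$|s-\varphi(y)+\varphi(x)|\leq\max\bigl(|y-x|^2,\ |\eta|\,|y-x|\bigr)<\rho^2=|\lambda|^{-1}.$$
By Lemma~\ref{L:Rules}~(1), $\cL(\lambda s)\cong\cL(\lambda\varphi)$ on $\Omega'$. The K\"unneth formula now shows that $\int_{\Omega'}\cG$ is a shift of the integral in the statement.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Stable}}

\begin{proof}
Let $T\to\PP^n$ be the total space of $\cO(-d)$. A form $f$ of degree $d$ defines a function $\tilde f$ on $T$. Over a chart, $T=\A^n\times\A^1$ with fiber coordinate $\lambda$, and $\tilde f=\lambda f$. Since $R\Gamma_c(\A^1,\cL(a\lambda))=0$ for $a\neq0$, integration along the fibers of $T$ gives
$$R\pi_*\cF(-1)[-2]\cong R\mathrm{pr}_!\,\cG,\qquad\cG:=\cF\otimes\cL(\tilde f+t\tilde g),$$
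where $\mathrm{pr}:T\times\A^1\to\A^1$ is the projection. We analytify over some $L$ and restrict to the disc $D:=\{|t|<1\}$.

The space $(\PP^n)^\an$ is covered by the closed unit polydiscs $\mathbb B_0,\dots,\mathbb B_n$ of the charts. On $\mathbb B_j$, let $|\fa_f|$ be the largest absolute value of an element of $\fa_f$. The functions $|\fa_f|$ and $|\lambda|$ agree on overlaps, so they define an open set
$$\Omega:=\{|\lambda|\cdot|\fa_f|^N>1\}\subseteq T^\an.$$
On $(T^\an\setminus\Omega)\times D$ we have $|t\tilde g|<1$, because $|g|\leq|\fa_f|^N$. There $\cG\cong\cF\otimes\cL(\tilde f)$, so by base change this part contributes a constant complex on $D$. We claim that $\Omega\times D$ contributes zero.

To see this, fix a point $t$ of $D$ and put $\varphi:=f+tg$. By Fact~\ref{F:Berkovich}, it suffices to show that the integral of $\cF\otimes\cL(\lambda\varphi)$ vanishes on the part of $\Omega$ above each of the sets $\mathbb B:=\mathbb B_j\setminus\bigcup_{i<j}\mathbb B_i$. Note that $\mathbb B$ is stable under translations of size $<1$. Put $\epsilon(x):=|I(x,\nabla\varphi(x))|$. As $N\geq2$, both $g$ and its partial derivatives lie in $\fa_f$. So replacing $f$ by $\varphi$ changes each of the generators $f$ and $\zeta(x,\nabla f)$ by at most $|t|\cdot|\fa_f|$. Hence
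$$|\fa_f|=\max(|\varphi|,\epsilon)\quad\text{on }\mathbb B.$$
Accordingly, the part of $\Omega$ above $\mathbb B$ splits into an open and a closed piece.
\begin{itemize}
\item \textit{The piece $|\lambda|\epsilon^N>1$.} Fix $\lambda$. We may assume $|\lambda|>1$, since otherwise the fiber is empty. The fiber $\{x\in\mathbb B\mid\epsilon(x)>|\lambda|^{-1/N}\}$ is stable under translations of size $<|\lambda|^{-1/2}$. The integral over it vanishes by Proposition~\ref{P:Phase} and Lemma~\ref{L:Rules}~(2).
\item \textit{The piece $|\lambda|\epsilon^N\leq1<|\lambda||\varphi|^N$.} Fix $x$. The fiber is defined by conditions on $|\lambda|$, and these imply $|\lambda|>|\varphi(x)|^{-1}$. So it is stable under translations of size $\leq|\varphi(x)|^{-1}$. The integral over it vanishes by Lemma~\ref{L:Rules}~(3).
\end{itemize}

This proves the claim. Thus every cohomology sheaf $\mathcal H$ of $R\pi_*\cF$ becomes constant on $D$. In particular, $\mathcal H$ has no nonzero subsheaf supported at $0$, so its specialization map is injective. An element $t\in L$ with $0<|t|<1$ is transcendental over $K$, hence defines a geometric generic point of $\A^1_K$. So the two stalks have the same dimension, and the specialization map is bijective.
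\end{proof}

\section{Defect and base loci}\label{S:defect}

\subsection{Cohomological preliminaries}

A section of a line bundle on a scheme $Y$, with zero scheme $Z$, has a class in $H^2_Z(Y,\Lambda(1))$ which commutes with arbitrary pullback. View this class as a morphism $\Lambda_Z\to\Lambda_Y(1)[2]$. The Gysin maps arise by tensoring it with $\cF$ and taking compactly supported cohomology. They are therefore functorial in $\cF$ and compatible with specialization in families. They are Galois equivariant if the data are defined over a subfield.

\begin{fact}[Lefschetz theorem for general sections]\label{F:Lefschetz}
Let $\phi:U\to\PP^r$ be separated and quasi-finite. Let $\cF$ be a bounded constructible complex on $U$ with $\dim\operatorname{Supp}\mathcal H^j(\cF)\leq m-j$ for all $j$. Then for a general hyperplane $H$, the Gysin map
$$H^i_c(\phi^{-1}(H),\cF)\to H^{i+2}_c(U,\cF)(1)$$
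is bijective for $i\geq m$.
\end{fact}
\begin{proof}
This is the dual form of Deligne's theorem \cite[Corollary~A.5]{Katz-Affine}. See \cite[Lemma~3.8]{WanZhang}, and also \cite{Skorobogatov}.
\end{proof}

\subsection{A criterion for the absence of defect}

In \cite{PRS} and \cite{Lindner}, defect is ruled out by showing that the strict transform of a hypersurface is ample on an explicit embedded resolution. Theorem~\ref{T:Stable} makes the resolution unnecessary, and it allows us to replace ampleness by a bound on a base locus.

\begin{proposition}\label{P:Criterion}
Let $f\in S_d$ and $Ne<d$. Let $W\subseteq S_e$ be a space of sections of $\fa_f(e)$ with base locus $B\subseteq\PP^n$. Then $\gamma^i_f$ is bijective whenever $i\geq m$ and $i>2\dim B$.
\end{proposition}
\begin{proof}
We may assume $W\neq0$, as otherwise $i>2n$. Put $U:=\PP^n\setminus B$. The linear system $W^NS_{d-Ne}$ has no base points on $U$ and separates the points of $U$. So $f$ and a basis of this system define a quasi-finite morphism $U\to\PP^r$. By Fact~\ref{F:Lefschetz}, there is a form $g\in W^NS_{d-Ne}$ such that for all but finitely many $t\in K$, the upper arrow in
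$$\begin{array}{ccc}
H^i_c(X_{f+tg}\cap U,\cF)&\longrightarrow&H^{i+2}_c(X\cap U,\cF)(1)\\[2pt]
\downarrow&&\downarrow\\[2pt]
H^i_c(X_{f+tg},\cF)&\longrightarrow&H^{i+2}_c(X,\cF)(1)
\end{array}$$
is bijective. Subvarieties of $B$ have no compactly supported cohomology in degrees $\geq i$. Hence the left arrow is surjective and the right arrow is bijective. It follows that all four arrows are bijective.

By constructibility, $\gamma^i_{f+tg}$ is then also bijective for the geometric generic value of $t$. Since $g$ is a section of $\fa_f^N(d)$, Theorem~\ref{T:Stable} identifies this map with $\gamma^i_f$.
\end{proof}

\begin{lemma}\label{L:Codim}
If $W\subseteq S_e$ has codimension less than $\binom{e+b}{b}$, then its base locus has dimension less than $b$.
\end{lemma}
\begin{proof}
Otherwise some $b+1$ coordinates are algebraically independent on the affine cone over the base locus. Then $W$ contains no nonzero form in these coordinates alone.
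\end{proof}

\subsection{Proof of Theorem~\ref{T:Tjurina}}

\begin{proof}
Put $b:=\lceil i/2\rceil$, which is at most $m$, and $e:=\lceil d/N\rceil-1$. The space $W:=H^0(\PP^n,\fa_f(e))$ has codimension at most $\tau_\cF(f)$ in $S_e$. By Proposition~\ref{P:Criterion}, its base locus has dimension at least $b$. So Lemma~\ref{L:Codim} gives
\[\tau_\cF(f)\geq\binom{e+b}{b}\geq\frac{d^b}{m!\,N^m}.\qedhere\]
\end{proof}

\section{The Tjurina scheme of a random form}\label{S:sieve}

In this section everything is defined over $\Fq$. We fix a reduced closed conical subscheme $C\subseteq T^*\PP^n_{\Fq}$ of pure dimension $n$ and an integer $1\leq b\leq n$. Call a linear space of forms of the same degree \textit{good} if its base locus in $\PP^n$ has dimension less than $b$. Products of good spaces are good.

\begin{theorem}\label{T:Sieve}
For every $\varepsilon>0$ there is a constant $c>0$ such that the following holds for large $d$. If $f\in\Fq[x_0,\dots,x_n]_d$ is uniformly random, then with probability at least $1-\exp(-c\,d^b)$ there is a good space of forms of degree at most $\varepsilon d$ which vanish on the scheme $Z_f$.
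\end{theorem}

It suffices to find such a space for the intersection of $Z_f$ with one chart, because we can multiply the spaces for the $n+1$ charts. So we replace $C$ and $Z_f$ by their parts over a chart. Put $R:=\Fq[x_1,\dots,x_n]$ and identify the forms of degree $s$ with $R_{\leq s}$. We choose a small constant $0<\theta<1/(4p)$ and set
$$e:=\lfloor\theta d\rfloor,\qquad M:=\binom{e+b}{b},\qquad G:=\lceil(2n+1)\log_qd\rceil.$$
We always assume that $d$ is large in terms of $\theta$ and $C$.

For an ideal $J\subseteq R$, the images of the spaces $R_{\leq s}$ in $R/J$ increase strictly until they fill $R/J$, compare \cite[Lemma~2.1]{Poonen}. Hence
\begin{equation}\label{E:Growth}
\dim\operatorname{im}(R_{\leq s}\to R/J)\geq\min(s+1,\ \dim_{\Fq}R/J).
\end{equation}

\subsection{Points of small degree}

\begin{lemma}\label{L:Points}
Put $k:=2n(2n+2)$. With probability $1-O(q^{-M/2})$, there is a good space $W'$ of degree at most $(k+1)e$ such that $W'\subseteq\fm_z^{\lfloor G/\deg z\rfloor}$ for every closed point $z\in Z_f$.
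\end{lemma}
\begin{proof}
Let $\Sigma$ be the set of closed points of $Z_f$ of degree at most $G$, and let $W_\Sigma\subseteq R_{\leq e}$ be the space of polynomials vanishing on $\Sigma$. We first bound the probability that $W_\Sigma$ has codimension at least $M$.

In that case, choose a minimal subset $\Sigma'\subseteq\Sigma$ defining the same space. Its total degree is at least $M$. By minimality, for each $z\in\Sigma'$ there is a polynomial $w_z\in R_{\leq e}$ vanishing on $\Sigma'\setminus\{z\}$ but not at $z$. By \eqref{E:Growth}, the space $w_z^2R_{\leq(n+1)G}\subseteq R_{\leq d}$ maps onto $R/\fm_z^2$. Thus the map
$$R_{\leq d}\to\prod_{z\in\Sigma'}R/\fm_z^2$$
is surjective.

Let $\kappa(z)$ be the residue field at $z$, and let $\nu_z$ be the number of $\kappa(z)$-points in the fiber of $C$ over $z$. Value and gradient identify $R/\fm_z^2$ with $\kappa(z)^{n+1}$. So a fixed set $\Sigma'$ with the above surjectivity property lies in $Z_f$ with probability $\prod_{z\in\Sigma'}\nu_zq^{-(n+1)\deg z}$. The sum of these probabilities over all $\Sigma'$ of total degree at least $M$ is at most
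$$q^{-M/2}\prod_{z\in\A^n}\bigl(1+\nu_zq^{-(n+1/2)\deg z}\bigr).$$
The product converges, since $\sum_{\deg z=s}\nu_z\leq\#C(\mathbb F_{q^s})=O(q^{ns})$. By Lemma~\ref{L:Codim}, $W_\Sigma$ is therefore good with probability $1-O(q^{-M/2})$.

Next put $G_0:=\lfloor(\log_qd)/(2n)\rfloor$. The closed points of $\A^n$ of degree less than $G_0$ have total degree at most $q^{nG_0}\leq\sqrt d$. By Lemma~\ref{L:Codim}, the forms of degree $\lceil\sqrt d\rceil$ vanishing at all these points form a good space $W_{\mathrm{low}}$. For large $d$ we have $G\lceil\sqrt d\rceil\leq e$ and $G/G_0\leq k$. So we can take $W':=W_{\mathrm{low}}^G\,W_\Sigma^k$. The first factor handles the points of degree less than $G_0$, and the second handles the remaining points of $\Sigma$. For $\deg z>G$ there is nothing to check.
\end{proof}

\subsection{Rees valuations}

Let $Y$ be an irreducible component of $C$ and let $J$ be a nonzero ideal of $\cO(Y)$. The \textit{Rees valuations} of $J$ are the orders of vanishing along the components of the exceptional divisor on the normalized blowup of $J$. Write $v(J)$ for the minimum of a valuation $v$ on $J$. An element $w$ lies in the integral closure $\overline J$ if and only if $v(w)\geq v(J)$ for all Rees valuations $v$ of $J$, see \cite[Chapter~10]{HunekeSwanson}.

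By the Rees valuations of an ideal of $\cO(C)$ we mean those of its nonzero restrictions to the components. Integral dependence can be tested on the components, so the same criterion holds for ideals of $\cO(C)$ which vanish on no component.

\begin{fact}[Uniform Brian\c con--Skoda theorem, {\cite[Theorem~4.13]{Huneke}}]\label{F:BS}
For a reduced algebra of finite type over a field, there is an integer $r\geq1$ such that $\overline{J^r}\subseteq J$ for all ideals $J$. In particular $(\overline J)^r\subseteq J$.
\end{fact}

Part (2) of the next lemma is what makes the sieve work. It shows that each valuation we have to control already appears on a short list when one generator is still unknown.

\begin{lemma}\label{L:Rees}
Let $u_0,\dots,u_n\in\cO(C)$ be given by polynomials of degree at most $d$. Put $\fc:=(u_0,\dots,u_n)$ and $\fc_j:=(u_i\mid i\neq j)$.
\begin{enumerate}
\item Each $\fc_j$ has $O(d^n)$ Rees valuations, with a constant depending only on $C$.
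\item Every Rees valuation $v$ of $\fc$ is a Rees valuation of some $\fc_j$ with $v(\fc_j)=v(\fc)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work on one component $Y$.

(1) Homogenize the generators to degree $d$. Take the normalized blowup of the closure $\overline Y\subseteq\PP^{2n}$ along the ideal they generate. Let $E$ be the exceptional divisor and $H$ the pullback of a hyperplane. Then $H$ and $dH-E$ are base-point free, and together they define a finite map to a product of projective spaces. So $H':=(d+1)H-E$ is ample. The number of components of $E$ is thus at most
$$E\cdot H'^{\,n-1}\leq dH\cdot H'^{\,n-1}\leq d(d+1)^{n-1}\deg\overline Y.$$

(2) Renumber so that $v(u_0)=v(\fc)>0$. Let $\kappa$ be the function field of the center of $v$ on $Y$. Since normalization is finite, the center of $v$ on the blowup of $\fc$ has dimension $n-1$. Its function field is generated over $\kappa$ by the residues of the $n$ elements $u_1/u_0,\dots,u_n/u_0$. So one of these residues, say that of $u_j/u_0$, is algebraic over the field generated by $\kappa$ and the others. As $u_0\in\fc_j$, we have $v(\fc_j)=v(\fc)$, and the latter field is the function field of the center of $v$ on the blowup of $\fc_j$. This center therefore has dimension $n-1$. It lies in the exceptional divisor, so $v$ is a Rees valuation of $\fc_j$.
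\end{proof}

\subsection{Proof of Theorem~\ref{T:Sieve}}

\begin{proof}
As in \cite[Lemma~2.6]{Poonen}, we generate a uniformly random $f\in R_{\leq d}$ as
$$f=f_0+g_0^p+x_1g_1^p+\dots+x_ng_n^p,$$
where $f_0\in R_{\leq d}$ and $g_0,\dots,g_n\in R_{\leq2e}$ are independent and uniformly random. On $C$, consider the functions
\begin{align*}
u_i&:=\partial_if-\xi_i=\partial_if_0-\xi_i+g_i^p,\qquad1\leq i\leq n,\\
u_0&:=f-\sum_{i=1}^nx_iu_i=f_0-\sum_{i=1}^nx_i(\partial_if_0-\xi_i)+g_0^p.
\end{align*}
Each $u_j$ is the sum of $g_j^p$ and a function depending only on $f_0$. Define $\fc$ and $\fc_j$ as in Lemma~\ref{L:Rees}. Then $\cO(C)/\fc=R/\fa_f$, so $\fa_f$ is the preimage of $\fc$ in $R$. If $f\neq0$, then $\dim Z_f<n$, and hence $\fc$ vanishes on no component of $C$.

\medskip
\textit{Step 1: Selecting valuations.} Fix $j$, and condition on $f_0$ and on all $g_i$ with $i\neq j$. This determines $\fc_j$ and its set $\mathcal V_j$ of Rees valuations. For $v\in\mathcal V_j$ and $\mathcal T\subseteq\mathcal V_j$, define ideals
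$$\fb_v:=\{w\in R\mid p\,v(w)\geq v(\fc_j)\},\qquad\fb_{\mathcal T}:=\bigcap_{v\in\mathcal T}\fb_v.$$
Let $h(\mathcal T)$ be the codimension of $\fb_{\mathcal T}\cap R_{\leq2e}$ in $R_{\leq2e}$. None of this depends on $g_j$.

Call $v\in\mathcal V_j$ \textit{active} if $v(u_j)\geq v(\fc_j)$. Two choices of $g_j$ which both make $v$ active differ by an element of $\fb_v$. So all members of a given set $\mathcal T$ are active with probability at most $q^{-h(\mathcal T)}$.

Among all sets of active valuations, choose one that maximizes $h(\mathcal T)-G\cdot\#\mathcal T$, and call it $\mathcal T_j$. Comparing with the empty set and with $\mathcal T_j\cup\{v\}$ gives
\begin{equation}\label{E:Greedy}
h(\mathcal T_j)\geq G\cdot\#\mathcal T_j\quad\text{and}\quad h(\mathcal T_j\cup\{v\})\leq h(\mathcal T_j)+G\quad\text{for all active }v.
\end{equation}
Hence the probability that $h(\mathcal T_j)\geq M$ is at most
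$$\sum_{\substack{\mathcal T\subseteq\mathcal V_j\\h(\mathcal T)\geq\max(M,\,G\cdot\#\mathcal T)}}q^{-h(\mathcal T)}\leq q^{-M/2}\bigl(1+q^{-G/2}\bigr)^{\#\mathcal V_j}=O(q^{-M/2}).$$
In the last step we used Lemma~\ref{L:Rees}~(1) and $q^{G/2}\geq d^n$.

The form $f$ vanishes with probability at most $q^{-M}$. So with probability $1-O(q^{-M/2})$, we have $f\neq0$, a space $W'$ as in Lemma~\ref{L:Points} exists, and $h(\mathcal T_j)<M$ for all $j$. We assume this from now on. By Lemma~\ref{L:Codim}, the spaces
$$W_j:=\fb_{\mathcal T_j}\cap R_{\leq e},\qquad0\leq j\leq n,$$
are then good.

\medskip
\textit{Step 2: The remaining valuations.} We claim that $W'W_j\subseteq\fb_v$ for every active $v\in\mathcal V_j$. Take $w\in W_j$ and put $J:=(\fb_v:w)$. We must show that $W'\subseteq J$, so we may assume $J\neq R$. Multiplication by $w$ gives an injection
$$R_{\leq e}/(J\cap R_{\leq e})\hookrightarrow(\fb_{\mathcal T_j}\cap R_{\leq2e})/(\fb_{\mathcal T_j\cup\{v\}}\cap R_{\leq2e}).$$
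By \eqref{E:Greedy}, the right side has dimension at most $G$. As $e\geq G$, it follows from \eqref{E:Growth} that $\dim_{\Fq}R/J\leq G$.

The ideal $J$ is defined by a positive lower bound on $v$, so its radical is the prime ideal $\{w'\in R\mid v(w')>0\}$. Since $R/J$ is finite, this is a maximal ideal $\fm_z$. It contains $\fa_f$, because $v$ is active and hence $v(\fc)=v(\fc_j)>0$. Thus $z\in Z_f$. The local ring $R/J$ has length at most $\lfloor G/\deg z\rfloor$, so
$$W'\subseteq\fm_z^{\lfloor G/\deg z\rfloor}\subseteq J.$$

\medskip
\textit{Step 3: Conclusion.} Put $W:=W'W_0\cdots W_n$. By Lemma~\ref{L:Rees}~(2), every Rees valuation $v$ of $\fc$ is an active member of some $\mathcal V_j$. Step~2 then gives $p\,v(w)\geq v(\fc)$ for all $w\in W$. So the $p$-fold product $W^p$ lies in $\overline\fc$. Let $r$ be the integer from Fact~\ref{F:BS} for $\cO(C)$. Then $W^{pr}$ lies in $\fc$, and hence in $\fa_f$.

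The space $W^{pr}$ is good and has degree at most $pr(n+k+2)\theta d$. Since $r$ and $k$ do not depend on $\theta$, this is at most $\varepsilon d$ for a suitable $\theta$. Finally, $M\geq(\theta d)^b/b!$, so the exceptional probability $O(q^{-M/2})$ has the required size.
\end{proof}

\section{Density of sections without defect}\label{S:density}

\subsection{Proof of Theorem~\ref{T:Density}}

\begin{proof}
Take for $C$ the union of the finitely many Galois conjugates over $\Fq$ of the singular support of $\overline\cF$. This set is defined over $\Fq$ and satisfies Fact~\ref{F:SS}. Let $N$ be the corresponding integer from Theorem~\ref{T:Stable}. Apply Theorem~\ref{T:Sieve} with $b:=\lceil i/2\rceil$ and $\varepsilon:=1/(2N)$. With probability at least $1-\exp(-c\,d^b)$, it yields a space of sections of $\fa_f(e)$, for some $e$ with $Ne<d$, whose base locus $B$ satisfies $2\dim B\leq2b-2<i$. By Proposition~\ref{P:Criterion}, $\gamma^i_f$ is then bijective.
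\end{proof}

\begin{remark}
The proofs of Theorems~\ref{T:Tjurina} and \ref{T:Density} use only that $\mathcal H^j(\cF)=0$ for $j>0$ and that $\dim\operatorname{Supp}\mathcal H^j(\cF)\leq m-j$ for all $j$. So both results extend to bounded constructible complexes with these properties, in the range $m\leq i\leq2n$. For instance, if $\mathcal P$ is a perverse sheaf with $\mathcal H^0(\mathcal P)=0$, one can take $\cF=\mathcal P[-1]$ and $m=1$.
\end{remark}

\subsection{A lower bound}

\begin{proposition}\label{P:Sharp}
Let $X=\PP^n$ and $n\leq2b\leq2n-2$. There is a constant $c>0$ such that for large $d$, a uniformly random $f\in\Fq[x_0,\dots,x_n]_d$ satisfies $h^{2b}(X_f,\mathbb Q_\ell)\geq2$ with probability at least $c\,q^{-\binom{d+b}{b}}$.
\end{proposition}
\begin{proof}
Put $s:=n-b-1$. Choose linear subspaces $\Pi\cong\PP^b$ and $P\cong\PP^{2s+1}$ over $\Fq$ which meet transversally, so that $\Pi\cap P\cong\PP^s$. The form $f$ vanishes on $\Pi$ with probability $q^{-\binom{d+b}{b}}$. Since $\dim P>2\dim(\Pi\cap P)$, \cite[Theorem~1.1]{Poonen-Subscheme} shows that for a positive proportion of these forms, $Y:=X_f\cap P$ is smooth of dimension $2s$.

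For such $f$, intersection with $P$ defines a map $H_{2b}(X_f)\to H_{2s}(Y)$ on $\ell$-adic homology. It sends the class of $\Pi$ and the class of a linear section of $X_f$ to the class of $\Pi\cap P$ and the class of a linear section of $Y$. The normal bundle of $\Pi\cap P$ in $Y$ is the kernel of a surjection $\cO(1)^{s+1}\to\cO(d)$. So the intersection matrix of the two image classes is
$$\begin{pmatrix}\bigl(1-(1-d)^{s+1}\bigr)/d&1\\1&d\end{pmatrix}.$$
Its determinant is $-(1-d)^{s+1}\neq0$. Hence the two classes on $X_f$ are linearly independent.
\end{proof}

\subsection{Proof of Corollary~\ref{C:Main}}

\begin{proof}
We take $\cF=\mathbb Q_\ell$ throughout.

(1) The upper bound is Theorem~\ref{T:Density}, and the lower bound is Proposition~\ref{P:Sharp} with $b=\lceil n/2\rceil$. Theorem~\ref{T:Sieve}, applied to the zero section with $b=1$, shows that hypersurfaces with at most isolated singularities have density $1$. By \cite[Theorem~4.1]{Lindner}, such a hypersurface in $\PP^4_{\Fq}$ is factorial if its fourth Betti number is $1$.

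(2) With the stated probability, $\gamma^{2m}_f$ and $\gamma^{2m-2}_f$ are bijective. The first condition gives $H^{2m}_c(X_f)=0$, so $f$ does not vanish on $X$, and all components of $X_f$ have dimension $m-1$. By the second, their number is $h^{2m-2}_c(X_f)=h^{2m}_c(X)=1$.

(3) Suppose that $X_f$ has no defect. By the trace formula, the two terms of the difference are the traces of the $q^r$-Frobenius on $H^\bullet_c(X_f)$ and on $H^\bullet_c(X)(1)$. The Gysin maps cancel all contributions except those of $H^i_c(X_f)$ with $i\leq m-1$ and $H^i_c(X)(1)$ with $i\leq m+1$. These groups have weights at most $m-1$ by \cite[Th\'eor\`eme~3.3.1]{Deligne}. Their total dimension is $O(d^{n+1})$ by \cite{Katz-Betti}.
\end{proof}

\end{document}
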